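\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ipg}[thm]{}
\numberwithin{equation}{thm}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RG}{\mathbf{R}\Gamma_{\fm}}
\newcommand{\LL}{\mathbf{L}\Lambda^{\fm}}
\newcommand{\Lt}[1][R]{\otimes^{\mathbf{L}}_{#1}}
\newcommand{\RHom}[1][R]{\operatorname{\mathbf{R}Hom}_{#1}}
\newcommand{\D}[1][R]{\mathsf{D}(#1)}
\newcommand{\Dm}[1][R]{\mathsf{D}^{\fm}(#1)}
\newcommand{\Df}[1][R]{\mathsf{D}^{\mathrm{f}}(#1)}
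\newcommand{\Dba}[1][R]{\mathsf{D}_{\sqsubset}(#1)}
\newcommand{\Dbb}[1][R]{\mathsf{D}_{\sqsupset}(#1)}
\newcommand{\Dfbb}[1][R]{\mathsf{D}^{\mathrm{f}}_{\sqsupset}(#1)}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\amp}{amp}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\width}{width}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\cmd}{cmd}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\Fr}{Fr}

\title{Amplitude inequalities without finite generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Christensen, Ferraro, and Holm proved amplitude inequalities for the
  local (co)homology of a tensor product in which one factor has
  finite flat dimension and the other has finitely generated
  homology. We remove the finite generation. The inequalities then
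  hold up to the embedding codimension of the ring (plus one in a
  ramified case), and examples over complex quadrics show that this
  correction is best possible in every codimension. In prime
  characteristic the inequality for local cohomology needs no
  correction as soon as either factor is finitely generated.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Fix a commutative noetherian local ring $(R,\fm,k)$. The Intersection
Theorem of Peskine and Szpiro \cite{PS} and Roberts \cite{Rob}, and
Iversen's Amplitude Inequality \cite{Iv}, compare a finitely generated
object $N$ to its tensor product with an object $M$ of finite flat
dimension. After extensions by Foxby \cite{Fox} and by Foxby and
Iyengar \cite{FI}, both were recast and strengthened by Christensen,
Ferraro, and Holm \cite[Theorems 3.1 and 2.8]{CFH}. If the homology of
$k\Lt M$ is nonzero and bounded, then one has
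\begin{align}
  \tag{I}\label{eq:I} \amp\RG(N\Lt M) &\ge \amp\RG N \quad\text{and}\\
  \tag{II}\label{eq:II} \amp\LL(N\Lt M) &\ge \amp\LL N\,,
\end{align}
provided that $N$ has degreewise finitely generated homology, bounded
above in \eqref{eq:I}. For such $N$ the right-hand sides are the
Cohen--Macaulay defect and the amplitude of $N$. Ferraro and Nason
\cite{FN} have versions over DG rings, again for finitely generated
$N$. A different strengthening of the Intersection Theorem, conjectured
in \cite{PS}, was recently disproved by Ma \cite{Ma}.

Both \eqref{eq:I} and \eqref{eq:II} make sense for every complex $N$,
and it is natural to ask if they hold in that generality. They do not,
and we find the optimal replacement. Set $\codim R=\edim R-\dim R$.
Theorems \ref{thm:RG} and \ref{thm:LL} give, with no hypothesis on $N$,
\begin{align*}
  \amp\RG(N\Lt M) &\ge \amp\RG N-\codim R \quad\text{and}\\
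  \amp\LL(N\Lt M) &\ge \amp\LL N-\codim R\,.
\end{align*}
This holds if $R$ contains a field or is unramified, and for every $R$
if $M$ has finitely generated homology. In the remaining case our bounds
are weaker by one. Apart from that case, \eqref{eq:I} and \eqref{eq:II}
thus hold for all complexes $N$ over regular rings. Corollary
\ref{cor:Hom} has the corresponding statements for derived Hom.

The term $\codim R$ cannot be lowered. For every $c\ge 1$, Theorem
\ref{thm:sharp} provides a complete intersection of codimension $c$
over $\CC$, a finitely generated module $M$ of finite projective
dimension, and a derived $\fm$-complete complex of amplitude $c$ whose
tensor product with $M$ has amplitude $0$. There is a derived
$\fm$-torsion complex with the same property.

Such examples do not exist for \eqref{eq:I} in prime
characteristic. There, by Theorem \ref{thm:p}, the inequality
\eqref{eq:I} holds as it stands if $M$ is finitely generated and $N$
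is arbitrary. It also holds if $M$ is arbitrary and $N$ is finitely
generated over some noetherian $R$-algebra, which extends the lower
bound in \cite[Theorem 3.1]{CFH}.

Our results do not subsume \cite{CFH} over singular rings in general:
for finitely generated $N$ the bounds there have no correction term,
and we use the case $N=R$. Two questions are left open. We do not know
if the additional loss of one in the ramified case occurs. Nor do we
know if $\codim R$ can be dropped in all cases when $k$ has positive
characteristic.
\begin{equation*}
  \ast \ \ \ast \ \ \ast
\end{equation*}

\noindent
Complexes are graded homologically, and the notation is that of
\cite{dcmca,CFH}. Thus $\Dba$, $\Dbb$, and $\Df$ consist of the
complexes whose homology is bounded above, bounded below, and
degreewise finitely generated, respectively. We call a complex bounded
if its homology is. The injective hull of $k$ is denoted $E$. The facts
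in \ref{iso}--\ref{fd} are collected in the introduction and first
section of \cite{CFH}, or are immediate from what is stated there.

\begin{ipg}\label{iso}
  For all $R$-complexes $M$ and $N$ one has
  \begin{gather*}
    \RG(N\Lt M)\simeq N\Lt\RG M\simeq\RG N\Lt M\quad\text{and}\\
    \LL\RHom(N,M)\simeq\RHom(N,\LL M)\simeq\RHom(\RG N,\LL M)\,.
  \end{gather*}
  These complexes, and $\LL(N\Lt M)$, do not change when an argument
  is replaced by its image under $\RG$ or $\LL$, or when the ring and
  both arguments are base changed to $\widehat R$.
\end{ipg}

\begin{ipg}\label{dw}
  For every $R$-complex $M$ one has $\depth M\ge-\sup M$ and
  \begin{gather*}
    -\depth M=\sup\RG M\le\sup\LL M\le\dim R-\depth M\,,\\
    \width M-\dim R\le\inf\RG M\le\inf\LL M=\inf(k\Lt M)=\width M\,.
  \end{gather*}
  The complexes $M$ with $k\Lt M$ not acyclic form the subcategory
  $\Dm$. Outside of it $\RG M$ and $\LL M$ are acyclic, so nothing is
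  lost by assuming $N\in\Dm$ in \eqref{eq:I} and \eqref{eq:II}. If $M$
  and $N$ are in $\Dm$, then so are $N\Lt M$ and $\RHom(N,M)$, and
  \begin{align*}
    \width(N\Lt M)&=\width N+\width M\,,\\
    \depth\RHom(N,M)&=\width N+\depth M\,.
  \end{align*}
  For $M\in\Df$ one has $\width M=\inf M$ and $\inf\RG M=-\dim M$.
\end{ipg}

\begin{ipg}\label{fd}
  Let $M\in\Dm$ be such that $k\Lt M$ is bounded, and set
  $s=\sup(k\Lt M)$. The complexes $\RG M$ and $\LL M$ are bounded and
  of flat dimension $s$. For $N\in\Dm$ with $\depth N>-\infty$ one has
  \begin{equation}\label{eq:AB}
    \depth(N\Lt M)=\depth N-s=\depth N+\depth M-\depth R\,.
  \end{equation}
\end{ipg}

\begin{ipg}\label{input}
  Let $M$ be in $\Dm$ and set $\cmd R=\dim R-\depth R$. If $k\Lt M$ is
  in $\Dba$, then $\amp\RG M\ge\cmd R$ holds by \cite[Theorem
  3.1]{CFH}. If $\RHom(k,M)$ is in $\Dbb$, then $\amp\LL M\ge\cmd R$
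  holds by \cite[Proposition 2.1]{CFH}.
\end{ipg}

\begin{ipg}\label{nak}
  We use two properties of complete and torsion complexes. First, a
  nonzero homology module $H$ of a derived $\fa$-complete complex
  satisfies $H\ne\fa H$; see \cite[Section 1]{FI}. Second, a morphism
  from $R$ to a derived $\fm$-torsion complex $T$ factors through
  $R/\fm^r$ for $r\gg0$, as $T$ is isomorphic in $\D$ to a complex of
  $\fm$-torsion modules.
\end{ipg}

\begin{ipg}\label{cohen}
  Call $R$ \emph{ramified} if it contains no field and the
  characteristic $p$ of $k$ lies in $\fm^2$. For an $R$-complex $M$ set
  \begin{equation*}
    \eps(M)=\begin{cases}1&\text{if $R$ is ramified and $M\notin\Df$,}\\
      0&\text{otherwise.}\end{cases}
  \end{equation*}
  If $R$ is not ramified, then by Cohen's structure theorem
  $\widehat R$ is a quotient of a ring $V[[x_1,\dots,x_n]]$ of
  dimension $\edim R$, where $V$ is a field or a complete discrete
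  valuation ring. If $R$ is ramified, then $\widehat R$ is a quotient
  of $Q/(p-f)$. Here $Q=W[[x_1,\dots,x_e]]$ with $e=\edim R$ and $W$ a
  Cohen ring of $k$, and $f$ lies in the square of the maximal ideal
  $\fn$ of $Q$.
\end{ipg}

\section{Depth and change of rings}

\noindent
This section has three lemmas. The first one is known for finitely
generated $M$, see \cite[Theorem II]{FI}. Its proof borrows the tensor
nilpotence argument of Hopkins and Neeman \cite{Nee}.

\begin{lem}\label{lem:unb}
  Let $M\in\Dm$ be such that $k\Lt M$ is bounded. If
  $\depth N=-\infty$, then $\depth(N\Lt M)=-\infty$.
\end{lem}

\begin{proof}
  Replacing $M$ by a shift of $\LL M$, we may assume that it is bounded
  of finite flat dimension with $\inf M=\width M=0$. There are then
  morphisms $R\to M\to k$ that compose to the canonical surjection.
  Form a triangle $C\xrightarrow{\xi}R\to M$. The morphism $\xi$ factors
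  through $\fm$, so its derived tensor power $\xi^{\otimes r}$ factors
  through $\fm^r$.

  Let $K$ be the Koszul complex on a set of generators of $\fm$. By
  \ref{nak} the homothety $R\to\Hom_R(K,K)$ factors through some
  $R/\fm^r$. By adjunction $\fm^r\otimes_RK\to K$ is zero in $\D$, and
  hence so is $\xi^{\otimes r}\otimes K$. Thus $K$ is a summand of
  $K\otimes_R\operatorname{Cone}\xi^{\otimes r}$. The cone is an
  iterated extension of the complexes $M\Lt C^{\otimes j}$ for
  $0\le j<r$, and $C$ is bounded of finite flat dimension. Therefore,
  if $K\otimes_R(N\Lt M)$ is bounded above, then so is $K\otimes_RN$.
  Finally, a complex $X$ has $\depth X>-\infty$ if and only if
  $K\otimes_RX$ is bounded above \cite[Theorem I]{FI}.
\end{proof}

The next lemma transfers nonvanishing from a regular ring to its
quotients.

\begin{lem}\label{lem:cr}
  Let $P\to R$ be a surjection of noetherian local rings. Let
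  $\Phi\colon\Dba\to\D$ be a triangulated functor, and assume that
  there is an integer $a$ with $\sup\Phi(Y)\le\sup Y+a$ for all $Y$.
  For $Y\in\Dba$ and every finitely generated $R$-module $L$ one has
  \begin{equation*}
    \sup\Phi(\RHom[P](L,Y))\le\sup\Phi(Y)\,.
  \end{equation*}
\end{lem}

\begin{proof}
  First we show
  \begin{equation}\tag{$\ast$}
    \sup\Phi(\RHom(L,Y))\le\sup\Phi(Y)\,.
  \end{equation}
  Let $G$ be a resolution of $L$ by finitely generated free
  $R$-modules. The complex $\RHom(L,Y)$ is an extension of
  $\Hom_R(G_{\le n},Y)$ and $\RHom(G_{>n},Y)$. The former is an
  iterated extension of complexes $\Sigma^{-i}Y$ with $i\ge0$, and the
  latter has supremum at most $\sup Y-n-1$. Letting $n$ grow gives
  $(\ast)$.

  Set $\Psi=\Phi(\RHom[P](R,-))$. It is a functor on $\Dba[P]$ with the
  same bound as $\Phi$, so it satisfies the analogue of $(\ast)$ over
  $P$. As $\RHom[P](L,Y)$ is isomorphic to $\RHom(L,\RHom[P](R,Y))$, it
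  suffices by $(\ast)$ to prove $\sup\Psi(Y)\le\sup\Phi(Y)$. We may
  assume that $\psi=\sup\Psi(Y)$ is finite.

  Complete the unit of adjunction to a triangle
  $Y\to\RHom[P](R,Y)\to Y'$ in $\D$. In $\D[P]$ the unit is split by
  $\RHom[P](R,Y)\to\RHom[P](P,Y)$. Hence one has
  $Y'\simeq\Sigma^{-1}\RHom[P](J,Y)$ in $\D[P]$, where $J$ is the kernel
  of $P\to R$. It follows that $\sup Y'\le\sup Y-1$ and
  $\sup\Psi(Y')\le\psi-1$. Iterating produces complexes $Y^{(n)}$ with
  $\sup Y^{(n)}\le\sup Y-n$ and $\sup\Psi(Y^{(n)})\le\psi-n$, and
  triangles
  \begin{equation*}
    \Phi(Y^{(n)})\longrightarrow\Psi(Y^{(n)})\longrightarrow\Phi(Y^{(n+1)})\,.
  \end{equation*}
  These give
  $\sup\Phi(Y^{(n)})\le\max\{\psi-n,\,\sup\Phi(Y^{(n+1)})-1\}$. Since
  $\sup\Phi(Y^{(n)})$ tends to $-\infty$, one gets
  $\sup\Phi(Y')\le\psi-1$. Thus $\HH_\psi(\Phi(Y))\to\HH_\psi(\Psi(Y))$
  is surjective, and $\sup\Phi(Y)\ge\psi$ holds.
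\end{proof}

The last lemma is a variant of \cite[17.6.13 and 17.6.14]{dcmca}.

\begin{lem}\label{lem:supp}
  Let $S$ be a noetherian ring. For $X\in\Dfbb[S]$, $Y\in\Dba[S]$, and
  $Z\in\Dbb[S]$ one has, with $\fp$ ranging over
  $\operatorname{Spec}S$,
  \begin{align*}
    \sup\RHom[S](X,Y)&=\sup\nolimits_\fp\{\sup\RHom[S](S/\fp,Y)-\inf X_\fp\}\,,\\
    \inf(X\Lt[S]Z)&=\inf\nolimits_\fp\{\inf(S/\fp\Lt[S]Z)+\inf X_\fp\}\,.
  \end{align*}
\end{lem}

\begin{proof}
  Every $U\in\Dba[S]$ satisfies
  $\sup U=\sup_\fq\{-\depth_{S_\fq}U_\fq\}$; the supremum is attained at
  an associated prime of the top homology. By \ref{dw} one therefore has
  \begin{equation*}
    \sup\RHom[S](X,Y)=\sup\nolimits_\fq\{-\depth_{S_\fq}Y_\fq-\inf X_\fq\}\,.
  \end{equation*}
  Apply this to $S/\fp$ as well, and use that
  $\inf X_\fq\le\inf X_\fp$ holds for $\fp\subseteq\fq$. This proves the
  first formula. The second follows by taking $Y=\Hom_S(Z,I)$ with $I$
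  faithfully injective.
\end{proof}

\section{Reduction to the diagonal}

\noindent
Serre \cite{Se} proved his dimension inequality over power series rings
by reduction to the diagonal; Shaul \cite{Sh} gave a derived adic form
of that reduction. Combined with \ref{nak}, the method needs no
finiteness. In this section $\fm$ and $k$ denote the maximal ideal and
residue field of $P$.

\begin{prp}\label{prp:diag}
  Let $P=V[[x_1,\dots,x_n]]$, where $V$ is a field or a complete
  discrete valuation ring. Let $Y\in\Dba[P]$ be derived
  $\fm$-complete and not acyclic.
  \begin{enumerate}
  \item[(a)] If $T\in\Dbb[P]$ is derived $\fm$-torsion and not acyclic,
    then one has
    \begin{equation*}
      \sup\RHom[P](T,Y)\ge\sup Y-\inf T-\dim P\,.
    \end{equation*}
  \item[(b)] If $Z$ is a $P$-complex and
    $\HH_j(Z)\to\HH_j(k\Lt[P]Z)$ is nonzero, then one has
    \begin{equation*}
      \sup\LL(Y\Lt[P]Z)\ge\sup Y+j\,.
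    \end{equation*}
  \end{enumerate}
\end{prp}

\begin{proof}
  Set $A=V[x_1,\dots,x_n]$ and $S=A\otimes_VA$, and let $\fa$ be the
  kernel of $S\to k$. The Koszul complex $K$ on the elements
  $t_i=x_i\otimes1-1\otimes x_i$ of $\fa$ resolves $A$ over $S$. Every
  derived $\fa$-complete $S$-complex $C$ satisfies
  \begin{equation}\tag{$\ast$}
    \sup(K\otimes_SC)\ge\sup C\,.
  \end{equation}
  Indeed, if $\HH_i(C)\ne0$, then $\HH_i(C)/t_1\HH_i(C)$ is nonzero by
  \ref{nak}, and it embeds in the $i$th homology of the cone of $t_1$.
  That cone is again derived $\fa$-complete, so one can continue with
  $t_2,\dots,t_n$.

  Let $H$ be the top homology module of $Y$. If $V$ is not a field, let
  $\pi$ be a uniformizer; one has $H\ne\pi H$ by \ref{nak}. Note also
  that $A\to P$ is flat and is an isomorphism modulo each power of
  $\fm\cap A$.

  (a): Consider the $S$-complex $C=\RHom[V](T,Y)$, where one copy of $A$
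  acts on $T$ and the other on $Y$. It is derived complete with respect
  to the first copy of $\fm\cap A$ because $T$ is torsion, and with
  respect to the second because $Y$ is complete. So it is derived
  $\fa$-complete. As $P\otimes_AT\simeq T$, one has
  \begin{equation*}
    \RHom[P](T,Y)\simeq\RHom[A](T,Y)\simeq\RHom[S](A,C)\simeq\Sigma^{-n}K\otimes_SC\,.
  \end{equation*}
  By $(\ast)$ it remains to show $\sup C\ge\sup Y-\inf T-\dim V$. Let
  $H'$ be the bottom homology module of $T$. Over $V$ every complex is
  the sum of its shifted homology modules, so
  $\Sigma^{\sup Y-\inf T}\RHom[V](H',H)$ is a summand of $C$. If $V$ is
  a field, then $\Hom_V(H',H)\ne0$. Otherwise $k$ embeds in $H'$, so
  $\Ext^1_V(H',H)$ maps onto $\Ext^1_V(k,H)\cong H/\pi H\ne0$.

  (b): We may assume $j=0$. There are then morphisms $P\to Z\to k$ that
  compose to the canonical surjection. Set
  $C=\mathbf{L}\Lambda^{\fa}(Y\Lt[V]Z)$. One has
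  \begin{equation*}
    K\otimes_SC\simeq\mathbf{L}\Lambda^{\fm\cap A}(Y\Lt[A]Z)\simeq\LL(Y\Lt[P]Z)\,,
  \end{equation*}
  so by $(\ast)$ it remains to show $\sup C\ge\sup Y$. The $S$-complex
  $Y\Lt[V]k$ is derived $\fa$-complete, so $Y\Lt[V]Z\to Y\Lt[V]k$
  factors through $C$. Hence the canonical morphism $Y\to Y\Lt[V]k$
  factors through $C$ in $\D[V]$. In degree $\sup Y$ the induced map in
  homology has image $H$ or $H/\pi H$, which is nonzero.
\end{proof}

Over a ramified regular ring we recover part (a) when $T$ comes from a
finitely generated complex. The point is that a perfectoid algebra lifts
to the unramified ring $Q$. That liftings yield intersection inequalities
is an old idea, going back to Grothendieck's lifting problem; see
\cite{Ho}.

\begin{prp}\label{prp:ram}
  Let $P=Q/(p-f)$ be as in \ref{cohen}, and let $Y\in\Dba[P]$ be derived
  $\fm$-complete and not acyclic. For every $X\in\Dfbb[P]$ that is not
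  acyclic one has
  \begin{equation*}
    \sup\RHom[P](X,Y)\ge\sup Y+\dim X-\dim P\,.
  \end{equation*}
\end{prp}

\begin{proof}
  Set $\xi=p-f$. Enlarging $W$ gives a faithfully flat map $P\to P'$
  to a ring of the same form with perfect residue field and maximal
  ideal $\fm P'$. It splits as a map of $P$-modules, since $P$ is
  complete. Replacing $X$ and $Y$ by $P'\otimes_PX$ and
  $\RHom[P](P',Y)$ thus preserves the right-hand side, and it does not
  increase the left-hand side. So we may assume that $k$ is perfect.

  One has $\dim X=\sup_\fp\{\dim P/\fp-\inf X_\fp\}$, so by Lemma
  \ref{lem:supp} it suffices to treat $X=D=P/\fp$. Set $b=\dim D$. Let
  $D^+$ be an absolute integral closure of $D$ and $B$ its $p$-adic
  completion. The ring $B$ is perfectoid \cite[Example 3.4]{BIM}, and
  $\depth_PB=b$ holds by the theorems of Hochster and Huneke \cite{HH}
  and Bhatt \cite{Bh} that $\HH^i_\fm(D^+)=0$ for $i<b$. Consider
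  Fontaine's surjection $\theta\colon A=W(B^\flat)\to B$, where $W(-)$
  denotes Witt vectors. By \cite[Lemma 3.10 and Remark 3.11]{BMS}, an
  element of $\operatorname{Ker}\theta$ with Witt coordinates
  $(\xi_0,\xi_1,\dots)$ and $\xi_1$ a unit generates
  $\operatorname{Ker}\theta$ and is a nonzerodivisor.

  Let $Q_\infty$ be obtained from $Q$ by adjoining all $p$-power roots
  of the $x_i$, and extend $Q\to D$ to a map $Q_\infty\to D^+$. The
  local ring $Q_\infty/p$ is perfect, and $W(Q_\infty/p)$ is the
  $p$-adic completion of $Q_\infty$. The map $Q_\infty/p\to B/p$ lifts
  to $B^\flat$, and one obtains a ring homomorphism
  $Q\to W(Q_\infty/p)\to A$ whose composite with $\theta$ is the given
  map $Q\to B$. The image of $\xi$ in $W(k)$ is $p$ times a unit, so its
  Witt coordinate $\xi_1$ is a unit in $Q_\infty/p$ and hence in
  $B^\flat$. Consequently one has $P\Lt[Q]A\simeq B$.

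  It follows that $\depth_QA=b+1$, whence
  $\inf\mathbf{R}\Gamma_\fn A\le-b-1$. Since $B$ is a $D$-module,
  adjunction, \ref{iso}, and Proposition \ref{prp:diag}(a) over $Q$ now
  yield
  \begin{align*}
    \sup\RHom[P](D,Y)&\ge\sup\RHom[P](B,Y)\\
    &=\sup\RHom[Q](\mathbf{R}\Gamma_\fn A,Y)\\
    &\ge\sup Y+(b+1)-(\dim P+1)\,.\qedhere
  \end{align*}
\end{proof}

\section{Nonvanishing of local (co)homology}

\noindent
The first result does not assume finiteness of any homological
dimension. For finitely generated modules over a regular ring, part (b)
is Serre's dimension inequality.

\begin{thm}\label{thm:dim}
  Let $K$ and $M$ be complexes in $\Dm$ with $\RG K\in\Dbb$.
  \begin{enumerate}
  \item[(a)] If $\LL M$ is in $\Dba$, then one has
    \begin{equation*}
      \sup\LL\RHom(K,M)\ge\sup\LL M-\inf\RG K-\edim R-\eps(K)\,.
    \end{equation*}
  \item[(b)] If $\RG M$ is in $\Dbb$, then one has
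    \begin{equation*}
      \inf\RG(K\Lt M)\le\inf\RG K+\inf\RG M+\edim R+\eps(K)\,.
    \end{equation*}
  \end{enumerate}
\end{thm}

\begin{proof}
  (a): By \ref{iso} we may assume that $R$ is complete. Set $T=\RG K$
  and $Y=\LL M$. By \ref{cohen} there is a surjection $P\to R$ with
  $\dim P=\edim R+\eps(K)$, where either $P$ is as in Proposition
  \ref{prp:diag}, or $P$ is as in Proposition \ref{prp:ram} and $K$ is
  in $\Dfbb$. In both cases one has
  \begin{equation*}
    \sup\RHom[P](T,Y)\ge\sup Y-\inf T-\dim P\,;
  \end{equation*}
  in the second case use $\RHom[P](T,Y)\simeq\RHom[P](K,Y)$ and
  $\dim K=-\inf T$. Lemma \ref{lem:cr} with $\Phi=\RHom(T,-)$ and $L=R$
  gives $\sup\RHom(T,Y)\ge\sup\RHom[P](T,Y)$, and $\RHom(T,Y)$ is the
  complex in the statement by \ref{iso}.

  (b): The complex $Y=\Hom_R(\RG M,E)$ is derived $\fm$-complete with
  $\sup Y=-\inf\RG M$, and $\RHom(K,Y)$ is the Matlis dual of
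  $\RG(K\Lt M)$. Apply (a) to $K$ and $Y$.
\end{proof}

The next theorem is the counterpart for arbitrary $N$ of the lower bound
in \cite[Theorem 3.1]{CFH}.

\begin{thm}\label{thm:RG}
  Let $M$ and $N$ be complexes in $\Dm$. If $k\Lt M$ belongs to $\Dba$,
  then there are inequalities,
  \begin{align*}
    \amp\RG(N\Lt M)&\ge\amp\RG N+\amp\RG M-(\edim R-\depth R)-\eps(M)\\
    &\ge\amp\RG N-\codim R-\eps(M)\,.
  \end{align*}
\end{thm}

\begin{proof}
  The second inequality holds by \ref{input}. If $M$ or $N$ has width
  $-\infty$, then so has $N\Lt M$, and the left-hand side is infinite
  by \ref{dw}. Otherwise $k\Lt M$ is bounded, and if $\depth N=-\infty$,
  then the left-hand side is infinite by Lemma \ref{lem:unb}. In the
  remaining case $\RG M$ and $\RG N$ are bounded, and \eqref{eq:AB}
  reads
  \begin{equation*}
    \sup\RG(N\Lt M)=\sup\RG N+\sup\RG M+\depth R\,.
  \end{equation*}
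  Subtract the inequality from Theorem \ref{thm:dim}(b), applied to the
  pair $(M,N)$.
\end{proof}

The counterpart of \cite[Theorem 2.8]{CFH} does not follow by duality,
as $M$ need not be perfect. The module $L$ in its proof is supplied by a
form of Hochster's canonical element theorem; compare the maximal
Cohen--Macaulay complexes in \cite{IMSW}.

\begin{thm}\label{thm:LL}
  Let $M$ and $N$ be complexes in $\Dm$. If $k\Lt M$ belongs to $\Dba$,
  then there is an inequality,
  \begin{equation*}
    \amp\LL(N\Lt M)\ge\amp\LL N-\codim R-\eps(M)\,.
  \end{equation*}
\end{thm}

\begin{proof}
  As in the previous proof, the left-hand side is infinite unless
  $k\Lt M$ and $Y=\LL N$ are bounded. Assume that they are, that $R$ is
  complete, and that $\width M=0$. Set $d=\dim R$ and
  $c=\codim R+\eps(M)$. By \ref{dw} one has $\inf\LL(N\Lt M)=\inf Y$, so
  we must prove
  \begin{equation}\tag{$\ast$}
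    \sup\LL(Y\Lt M)\ge\sup Y-c\,.
  \end{equation}

  Assume first that $M$ is in $\Df$. It is then perfect, and
  $M^*=\RHom(M,R)$ satisfies $\sup(k\Lt M^*)=0$. Thus
  $\sup\RG M^*=-\depth R$ by \eqref{eq:AB}, and \ref{input} yields
  $\inf\RG M^*\le-d$. As $Y\Lt M\simeq\RHom(M^*,Y)$, the inequality
  $(\ast)$ follows from Theorem \ref{thm:dim}(a).

  If $M$ is not in $\Df$, then $R$ is a quotient of a ring $P$ as in
  Proposition \ref{prp:diag} with $\dim P=d+c$. Replace $M$ by $\LL M$.
  It is now bounded of finite flat dimension with $\inf M=\width M=0$,
  so there are morphisms $R\to M\to k$ that compose to the canonical
  surjection.

  Let $B$ be an $R$-module of depth $d$; one exists by \cite{An,Ho}. The
  canonical map $\Ext^d_R(k,B)\to\HH^d_\fm(B)$ is the inclusion of the
  nonzero socle. As $\Ext^d_R(k,-)$ commutes with filtered colimits, $B$
  has a finitely generated submodule $L$ for which
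  $\Ext^d_R(k,L)\to\HH^d_\fm(L)$ is nonzero. By local duality over $P$,
  the $R$-complex $L^\dagger=\RHom[P](L,P)$ has Matlis dual
  $\Sigma^{d+c}\RG L$. The map just considered is therefore the Matlis
  dual of
  \begin{equation*}
    \HH_{-c}(L^\dagger)\longrightarrow\HH_{-c}(L^\dagger\Lt k)\,,
  \end{equation*}
  so this map is nonzero. Set $Z=L^\dagger\Lt M$. The morphism
  $L^\dagger\to L^\dagger\Lt k$ factors through $Z$, and as its target is
  a complex of $k$-vector spaces, it factors further through
  $Z\to k\Lt[P]Z$. Hence $\HH_{-c}(Z)\to\HH_{-c}(k\Lt[P]Z)$ is nonzero,
  and Proposition \ref{prp:diag}(b) gives
  \begin{equation*}
    \sup\LL(Y\Lt[P]Z)\ge\sup Y-c\,.
  \end{equation*}
  Since $L$ is perfect over $P$, one has
  $Y\Lt[P]Z\simeq\RHom[P](L,Y)\Lt M$. By \ref{dw} the functor
  $\Phi=\LL(-\Lt M)$ satisfies the hypothesis of Lemma \ref{lem:cr} with
  $a=d+\fd M$. That lemma now yields $(\ast)$.
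\end{proof}

In particular, Iversen's inequality extends as follows over every local
ring.

\begin{cor}\label{cor:Iv}
  Let $M$ be a perfect $R$-complex that is not acyclic. If $N$ is
  derived $\fm$-complete or derived $\fm$-torsion, then one has
  \begin{equation*}
    \amp(N\Lt M)\ge\amp N-\codim R\,.
  \end{equation*}
\end{cor}

\begin{proof}
  One has $\eps(M)=0$, and $N\Lt M$ is derived complete or derived
  torsion along with $N$. Apply Theorem \ref{thm:LL} or \ref{thm:RG}.
\end{proof}

The next corollary should be compared to \cite[Theorems 2.3 and
4.1]{CFH}, where the homology of $K$ is finitely generated and artinian,
respectively.

\begin{cor}\label{cor:Hom}
  Let $K$ and $M$ be complexes in $\Dm$.
  \begin{enumerate}
  \item[(a)] If $\RHom(k,M)$ is in $\Dbb$ and $\depth K>-\infty$, then
    one has
    \begin{equation*}
      \amp\LL\RHom(K,M)\ge\amp\RG K-\codim R-\eps(K)\,.
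    \end{equation*}
  \item[(b)] If $k\Lt M$ is in $\Dba$ and $\width K>-\infty$, then one
    has
    \begin{equation*}
      \amp\LL\RHom(M,K)\ge\amp\LL K-\codim R-\eps(M)\,.
    \end{equation*}
  \end{enumerate}
\end{cor}

\begin{proof}
  Set $(X,Y)=(K,M)$ in (a) and $(X,Y)=(M,K)$ in (b). The width formulas
  \cite[Propositions 1.6 and 1.8]{CFH} say in both cases
  \begin{equation*}
    \inf\LL\RHom(X,Y)=\inf\LL Y-\sup\RG X-\depth R\,.
  \end{equation*}
  If $\RG X$ is unbounded below or $\LL Y$ is unbounded above, then
  $\RHom(X,Y)$ has depth $-\infty$ by \ref{dw}, and the left-hand side
  is infinite. Otherwise Theorem \ref{thm:dim}(a) gives
  \begin{equation*}
    \amp\LL\RHom(X,Y)\ge\amp\RG X+\amp\LL Y-(\edim R-\depth R)-\eps(X)\,,
  \end{equation*}
  and it remains to invoke \ref{input} for $M$.
\end{proof}

\section{Nonvanishing in prime characteristic}

\noindent
In this section $R$ has prime characteristic $p$. For a ring $S$ of
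characteristic $p$, let $\Fr^n_S$ denote derived base change along the
$n$th power of the Frobenius endomorphism. These functors commute with
derived base change along ring homomorphisms. In particular, $k\Lt M$
and $k\Lt\Fr^n_RM$ have homology in the same degrees. The functor
$\Fr^n_R$ also commutes with $\RG$.

The next result puts no finiteness condition on the homology of either
complex. Its proof adapts the Frobenius argument of Peskine and Szpiro
\cite{PS}.

\begin{prp}\label{prp:Fr}
  Let $M$ and $N$ be complexes in $\Dm$. If $k\Lt M$ belongs to $\Dba$,
  then for all $n\gg0$ one has
  \begin{equation*}
    \amp\RG(N\Lt\Fr^n_RM)\ge\amp\RG N\,.
  \end{equation*}
\end{prp}

\begin{proof}
  As in the proof of Theorem \ref{thm:RG}, we may assume that $k\Lt M$
  and $T=\RG N$ are bounded. Set $s=\sup(k\Lt M)$ and $i=\inf T$. By
  \ref{fd} the complex $\RG M$ is isomorphic to a bounded complex $F$ of
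  flat modules with $F_j=0$ for $j>s$. With $G=\Fr^n_RF$, which is again
  such a complex, one has $\RG(N\Lt\Fr^n_RM)\simeq T\otimes_RG$. This
  complex has supremum $\sup T+s$ by \eqref{eq:AB}, so it suffices to
  show $\HH_{i+s}(T\otimes_RG)\ne0$.

  As $\HH_s(k\otimes_RF)\ne0$, there is a $z\in F_s\setminus\fm F_s$ with
  $\partial z\in\fm F_{s-1}$. The element $z_n=1\otimes z$ of $G_s$
  satisfies $z_n\notin\fm G_s$ and $\partial z_n\in\fm^{p^n}G_{s-1}$.
  Choose a nonzero element $w$ in the socle of $\HH_i(T)$. By \ref{nak}
  there is a morphism $\Sigma^iR/\fm^r\to T$ that sends $1$ to $w$ in
  homology. For $p^n\ge r$ the element $z_n$ is a cycle in
  $R/\fm^r\otimes_RG$. Consider
  \begin{equation*}
    \HH_s(R/\fm^r\otimes_RG)\longrightarrow\HH_{i+s}(T\otimes_RG)
    \longrightarrow\HH_i(T)\otimes_RG_s\,,
  \end{equation*}
  where the second map is induced by the projection $G\to\Sigma^sG_s$.
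  The composite takes the class of $z_n$ to $\pm w\otimes z_n$. This
  element is nonzero, because $G_s$ is flat, $Rw\cong k$, and
  $z_n\notin\fm G_s$.
\end{proof}

Finite generation of either factor allows one to remove the Frobenius
functor. In case (b) the algebra $S$ need not be local or finite over
$R$, and local cohomology is still taken with respect to $\fm$.

\begin{thm}\label{thm:p}
  Let $R$ have prime characteristic, and let $M$ and $N$ be complexes in
  $\Dm$ with $k\Lt M$ in $\Dba$. Assume that
  \begin{enumerate}
  \item[(a)] $M$ belongs to $\Df$, or
  \item[(b)] $N$ belongs to $\Dfbb[S]$ for some noetherian $R$-algebra
    $S$.
  \end{enumerate}
  There is then an inequality,
  \begin{equation*}
    \amp\RG(N\Lt M)\ge\amp\RG N\,.
  \end{equation*}
\end{thm}

\begin{proof}
  Again we may assume that $k\Lt M$ and $\RG N$ are bounded. By
  \eqref{eq:AB} the supremum of $\RG(N\Lt\Fr^n_RM)$ does not depend on
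  $n\ge0$. In view of Proposition \ref{prp:Fr} it suffices to show
  \begin{equation}\tag{$\ast$}
    \inf\RG(N\Lt M)\le\inf\RG(N\Lt\Fr^n_RM)\,.
  \end{equation}

  (a): The complexes $M$ and $\Fr^n_RM$ are perfect, and for every prime
  $\fp$ their tensor products with the residue field at $\fp$ have
  homology in the same degrees. Thus $\inf M_\fp=\inf(\Fr^n_RM)_\fp$.
  Lemma \ref{lem:supp} with $Z=\RG N$ shows that equality holds in
  $(\ast)$.

  (b): Set $Z=S\Lt\RG M$. The two complexes in $(\ast)$ are
  $N\Lt[S]Z$ and $N\Lt[S]\Fr^n_SZ$. For every prime $\fp$ of $S$ one has
  \begin{equation*}
    \inf(S/\fp\Lt[S]\Fr^n_SZ)=\inf\Fr^n_{S/\fp}(S/\fp\Lt[S]Z)\ge\inf(S/\fp\Lt[S]Z)\,,
  \end{equation*}
  so $(\ast)$ follows from Lemma \ref{lem:supp} with $X=N$.
\end{proof}

\section{Sharpness in characteristic zero}

\noindent
The contrast between the next result and Theorem \ref{thm:p} resembles
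Hochster's example of determinantal ideals whose cohomological dimension
depends on the characteristic; see \cite{24}. Here the characteristic
enters through Kostant's theorem, of which we need the following case.

\begin{ipg}\label{kostant}
  Set $J=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$,
  with blocks of size $2\times2$, and let
  $G=\operatorname{Sp}_4(\CC)$ be the group of matrices $g$ with
  $g^{\mathsf T}Jg=J$. In its Lie algebra consider
  $h=\operatorname{diag}(1,1,-1,-1)$ and the abelian subalgebra $\fu$ of
  matrices $\left(\begin{smallmatrix}0&s\\0&0\end{smallmatrix}\right)$
  with $s$ symmetric. This is the nilradical of a parabolic subalgebra
  with Levi factor $\mathfrak{gl}_2$, in which $h$ is central.

  The irreducible representations $V_\lambda$ of $G$ have highest
  weights $\lambda=(a,b)$ with $a\ge b\ge0$, and $\rho=(2,1)$. Let
  $\sigma$ change the sign of the second coordinate. By
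  \cite[Theorem 5.14]{Ko} the Lie algebra cohomology spaces
  $\HH^0(\fu,V_\lambda)$ and $\HH^1(\fu,V_\lambda)$ are irreducible
  $\mathfrak{gl}_2$-modules with highest weights
  \begin{equation*}
    \lambda=(a,b)\qquad\text{and}\qquad\sigma(\lambda+\rho)-\rho=(a,-b-2)\,.
  \end{equation*}
  Thus $h$ acts on them as $a+b$ and $a-b-2$. Both numbers are at least
  $-2$, whatever $\lambda$ is.
\end{ipg}

\begin{thm}\label{thm:sharp}
  For every $c\ge1$ there are a complete intersection local
  $\CC$-algebra $R$ with $\codim R=c$, a finitely generated $R$-module
  $M$ of projective dimension $2c$, a derived $\fm$-torsion complex $T$,
  and a derived $\fm$-complete complex $Y$ with
  \begin{equation*}
    \amp T=\amp Y=c\qquad\text{and}\qquad\amp(T\Lt M)=\amp(Y\Lt M)=0\,.
  \end{equation*}
  In particular, \eqref{eq:I} and \eqref{eq:II} fail, and equality holds
  in Theorems \ref{thm:RG} and \ref{thm:LL}.
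\end{thm}

\begin{proof}
  We first treat $c=1$. Let $X=(x_{ij})$ be a $4\times2$ matrix of
  indeterminates. The matrix $X^{\mathsf T}JX$ is alternating with
  off-diagonal entries $\pm q$, where
  \begin{equation*}
    q=x_{11}x_{32}+x_{21}x_{42}-x_{31}x_{12}-x_{41}x_{22}\,.
  \end{equation*}
  Over the standard graded ring $S=\CC[X]/(q)$ there is thus a complex
  of graded free modules in degrees $2$, $1$, and $0$,
  \begin{equation*}
    F\;=\;0\longrightarrow S(-2)^2\xrightarrow{\;X\;}S(-1)^4
    \xrightarrow{\;X^{\mathsf T}J\;}S^2\longrightarrow0\,.
  \end{equation*}
  The ring $S$ is Cohen--Macaulay of dimension $7$, and the $2\times2$
  minors of $X$ cut out a variety of dimension $5$. By the
  Buchsbaum--Eisenbud criterion \cite{BE}, the complex $F$ resolves
  $\HH_0(F)$. As $(X^{\mathsf T}J)^{\mathsf T}=-JX$, one has
  $\Hom_S(F,S)\cong\Sigma^{-2}F$ up to an internal twist.

  Let $A$ be the coordinate ring of $G$. The first two columns of the
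  generic element $g$ satisfy $q=0$, which makes $A$ an $S$-algebra.
  Over $A$ one has
  $g^{-1}X=\left(\begin{smallmatrix}I\\0\end{smallmatrix}\right)$ and
  $X^{\mathsf T}Jg=(0\;\;I)$, so $A\otimes_SF$ is split exact.

  Let $G$ act on $A$ by right translation, and grade $A$ by the
  eigenvalues of $h$. The entries of $X$ have degree $1$ and are
  annihilated by $\fu$, so $\fu$ acts by $S$-linear derivations. The
  Chevalley--Eilenberg complex $C=\Hom_\CC(\bigwedge\fu,A)$, graded by
  its natural action of $h$, is therefore a bounded complex of graded
  $S$-modules. Its terms are free $A$-modules, so $C\otimes_SF$ is
  acyclic. Let $U=(C^0\to Z^1)$ be the truncation of $C$ at the
  $1$-cocycles; it sits in homological degrees $0$ and $-1$. One has
  $\sup(C/U)\le-2$ and $U\otimes_SF\simeq\Sigma^{-1}(C/U)\otimes_SF$,
  whence
  \begin{equation}\tag{$\ast$}
    \sup(U\otimes_SF)\le-1\,.
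  \end{equation}

  The $G$-module $A$ is a direct sum of modules $V_\lambda$. By
  \ref{kostant} the homology of $U$ is concentrated in internal degrees
  $\ge-2$. Hence $U$ is quasi-isomorphic to its subcomplex $U'$ of
  elements of internal degree $\ge-2$. Let
  $T=\bigoplus_j\Hom_\CC(U'_j,\CC)$ be the graded dual, where $j$ is the
  internal degree. It is a complex in homological degrees $0$ and $1$,
  and $\HH_0(T)\ne0$ because $1\in\HH^0(\fu,A)$. Since $U'_j=0$ for
  $j<-2$, each element of $T$ is annihilated by a power of the
  irrelevant ideal of $S$. So $T$ is a complex of $\fm$-torsion modules
  over the localization $R$ of $S$ at that ideal. Set
  $M=R\otimes_S\HH_0(F)$.

  The graded dual of $U'\otimes_SF$ is
  $\Hom_S(F,T)\simeq\Sigma^{-2}(T\Lt M)$, so $(\ast)$ says
  $\inf(T\Lt M)\ge3$. On the other hand, $T\Lt M$ is not acyclic by
  \ref{dw}, and
  \begin{equation*}
    \sup(T\Lt M)\le\sup T+2\le3\,.
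  \end{equation*}
  Thus the homology of $T\Lt M$ is concentrated in degree $3$, and
  $\sup T=1$.

  For general $c$, replace $S$, $F$, and $T$ by their $c$-fold tensor
  powers over $\CC$, and localize as before. The ring $R$ is then a
  complete intersection of embedding dimension $8c$ and dimension $7c$.
  By the K\"unneth formula $M$ has projective dimension $2c$, and one
  has $\amp T=c$ and $\amp(T\Lt M)=0$.

  Finally, $Y=\Hom_R(T,E)$ is derived $\fm$-complete of amplitude $c$.
  The self-duality of $F$ yields
  \begin{equation*}
    Y\Lt M\simeq\Sigma^{2c}\RHom(M,Y)\simeq\Sigma^{2c}\Hom_R(T\Lt M,E)\,,
  \end{equation*}
  and this complex has amplitude $0$.
\end{proof}

The same complexes show that Corollary \ref{cor:Hom} is sharp. Indeed,
$\RHom(T,\Hom_R(M,E))$ and $\RHom(M,Y)$ are both the Matlis dual of
$T\Lt M$.

\begin{thebibliography}{99}

\bibitem{An} Yves Andr\'e, \emph{La conjecture du facteur direct},
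  Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{127} (2018), 71--93.

\bibitem{Bh} Bhargav Bhatt, \emph{Cohen--Macaulayness of absolute
    integral closures}, arXiv:2008.08070.

\bibitem{BIM} Bhargav Bhatt, Srikanth B. Iyengar, and Linquan Ma,
  \emph{Regular rings and perfect(oid) algebras}, Comm. Algebra
  \textbf{47} (2019), 2367--2383.

\bibitem{BMS} Bhargav Bhatt, Matthew Morrow, and Peter Scholze,
  \emph{Integral $p$-adic Hodge theory}, Publ. Math. Inst. Hautes
  \'Etudes Sci. \textbf{128} (2018), 219--397.

\bibitem{BE} David A. Buchsbaum and David Eisenbud, \emph{What makes a
    complex exact?}, J. Algebra \textbf{25} (1973), 259--268.

\bibitem{CFH} Lars Winther Christensen, Luigi Ferraro, and Henrik Holm,
  \emph{Amplitude inequalities for local (co)homology},
  arXiv:2606.02850.

\bibitem{dcmca} Lars Winther Christensen, Hans-Bj{\o}rn Foxby, and
  Henrik Holm, \emph{Derived Category Methods in Commutative Algebra},
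  Springer Monographs in Mathematics, Springer, Cham, 2024.

\bibitem{FN} Luigi Ferraro and Zachary Nason, \emph{Width and amplitude
    inequalities over DG-rings}, arXiv:2610.37878.

\bibitem{Fox} Hans-Bj{\o}rn Foxby, \emph{Bounded complexes of flat
    modules}, J. Pure Appl. Algebra \textbf{15} (1979), 149--172.

\bibitem{FI} Hans-Bj{\o}rn Foxby and Srikanth Iyengar, \emph{Depth and
    amplitude for unbounded complexes}, Contemp. Math., vol. 331, Amer.
  Math. Soc., 2003, pp. 119--137.

\bibitem{Ho} Melvin Hochster, \emph{Topics in the homological theory of
    modules over commutative rings}, CBMS Regional Conference Series in
  Mathematics, no. 24, Amer. Math. Soc., 1975.

\bibitem{HH} Melvin Hochster and Craig Huneke, \emph{Infinite integral
    extensions and big Cohen--Macaulay algebras}, Ann. of Math. (2)
  \textbf{135} (1992), 53--89.

\bibitem{Iv} Birger Iversen, \emph{Amplitude inequalities for
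    complexes}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10} (1977),
  547--558.

\bibitem{24} Srikanth B. Iyengar et al., \emph{Twenty-four hours of
    local cohomology}, Graduate Studies in Mathematics, vol. 87, Amer.
  Math. Soc., 2007.

\bibitem{IMSW} Srikanth B. Iyengar, Linquan Ma, Karl Schwede, and Mark
  E. Walker, \emph{Maximal Cohen--Macaulay complexes and their uses: a
    partial survey}, Commutative algebra, Springer, Cham, 2021,
  pp. 475--500.

\bibitem{Ko} Bertram Kostant, \emph{Lie algebra cohomology and the
    generalized Borel--Weil theorem}, Ann. of Math. (2) \textbf{74}
  (1961), 329--387.

\bibitem{Ma} Linquan Ma, \emph{Counterexamples to Peskine--Szpiro's
    conjectures on modules of finite projective dimension},
  arXiv:2608.24018.

\bibitem{Nee} Amnon Neeman, \emph{The chromatic tower for $D(R)$},
  Topology \textbf{31} (1992), 519--532.

\bibitem{PS} Christian Peskine and Lucien Szpiro, \emph{Dimension
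    projective finie et cohomologie locale}, Inst. Hautes \'Etudes Sci.
  Publ. Math. \textbf{42} (1973), 47--119.

\bibitem{Rob} Paul Roberts, \emph{Le th\'eor\`eme d'intersection}, C. R.
  Acad. Sci. Paris S\'er. I Math. \textbf{304} (1987), 177--180.

\bibitem{Se} Jean-Pierre Serre, \emph{Alg\`ebre locale.
    Multiplicit\'es}, Lecture Notes in Mathematics, vol. 11, Springer,
  1965.

\bibitem{Sh} Liran Shaul, \emph{Adic reduction to the diagonal and a
    relation between cofiniteness and derived completion},
  arXiv:1602.03874.

\end{thebibliography}

\end{document}
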